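\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage{indentfirst,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\sym}{Sym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Nv}{\mathcal{N}}

\title{A Short Proof of the Family Witten Rigidity Theorem\\ for String$^c$ Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short topological proof of the theorem of Yu and Liu \cite{YL} on the rigidity and vanishing, in integral equivariant $K$-theory, of the Witten type operators on a family of String$^c$ manifolds.
\end{abstract}

\section{Introduction}

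Witten \cite{W} predicted that the indices of certain twisted Dirac operators, suggested by the geometry of the free loop space, are rigid under circle actions. Proofs were given by Taubes \cite{T} and Bott-Taubes \cite{BT}, who used the fixed point sets of all finite subgroups of the circle, and then by Liu \cite{L1,L2}, who used modular invariance and also obtained vanishing theorems. Chen-Han-Zhang \cite{CHZ} applied Liu's method to the Witten type operators which they attached to String$^c$ manifolds.

For a family over a base $B$, the index lies in $K_{S^1}(B)$. Its Chern character was treated by Liu-Ma \cite{LM1,LM2} with the modular method. Rosu \cite{R}, Ando-Basterra \cite{AB} and Ando \cite{An} took another route, and deduced rigidity from the existence of Thom classes in equivariant elliptic cohomology; see also Vergne \cite{V}. Both methods use complex coefficients and do not detect the torsion in $K(B)$. Integral theorems were obtained by Liu-Ma-Zhang \cite{LMZ1,LMZ2} and, for the operators of Chen-Han-Zhang, by Yu-Liu \cite[Theorem 2.2]{YL}. Their proofs are the only ones known to us. They combine an analytic localization formula with Taubes' shift operators, and require Spin$^c$ Dirac operators on the fixed point sets of the finite subgroups, together with a long comparison of orientations, gradings and determinant lines.

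In this paper we prove the theorem of Yu-Liu (Theorem \ref{main} below) without a fixed point formula, and without any operator, orientation or Spin$^c$ structure on a fixed point set. We embed the family in a representation. The index, multiplied by an explicit product $\Delta$ of theta functions, then comes from a Thom class of the normal bundle. We show that each fractional shift of this class extends from the fixed point set of $S^1$ to that of a finite subgroup. Bott periodicity turns this into divisibility by $\Delta$, and the theorem follows by comparing orders in $q$. We quote only general results: the family index theorem, Bott periodicity, the splitting principle, the connectedness of centralizers in a simply connected group, and the classification of equivariant line bundles.

Several ideas are borrowed. The shifts and the passage to finite subgroups are due to Taubes and Bott-Taubes. Their formulation in terms of Thom classes comes from \cite{R,AB}. Closest to our argument is Ando's paper \cite{An}, from which we take the use of connected centralizers and of theta functions for the cocharacter lattice. Series which remain finite under shifts also appear in Luecke's work \cite{Lu}. We add two steps, which make the argument work over $\Z$. A Gysin sequence produces the one line bundle that is needed, with its torsion under control (Lemma \ref{line}), and a division argument for formal series replaces analytic continuation (Theorem \ref{division}).

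The proof works under a weaker assumption than that of Theorem \ref{main}; see Theorem \ref{general}. A different weakening is proposed in \cite[Theorem 2.6]{YL}. We show in Remark \ref{counter} that this variant fails because of torsion.

Section \ref{sec2} contains the statements and reduces them to two intermediate results, Theorems \ref{extension} and \ref{division}. These are proved in Section \ref{sec3}.

\section{Rigidity and vanishing in integral $K$-theory}\label{sec2}

We recall the index theorem in Section \ref{sec2.1} and state the main theorem in Section \ref{sec2.2}. The two intermediate results are formulated in Section \ref{sec2.3} and applied in Section \ref{sec2.4}.

\subsection{The topological form of the equivariant family index theorem}\label{sec2.1}

All $K$-groups have compact supports; our reference is \cite{S}. An equivariant open embedding $\iota$ induces an extension by zero $\iota_*$, which commutes with restriction to closed invariant subsets. For an $S^1$-space $Z$ and $n\geq1$, let $Z(n)$ be the fixed point set of $\Z_n\subset S^1$. Let $z$ be the standard character of $S^1$. If the action on $Z$ is trivial, then $K_{S^1}(Z)=K(Z)[z^{\pm1}]$.

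For a complex representation $U$ of a torus $T$, Bott periodicity says that multiplication by the Bott class $\tau_U$ is an isomorphism $K_T(Z)\to K_T(Z\times U)$. For a subrepresentation $U'$ one has
\begin{equation}\label{bott}
\tau_U|_{U'}=\tau_{U'}\prod_\chi(1-\chi^{-1}),
\end{equation}
where $\chi$ runs over the characters in $U/U'$, with multiplicity.

Let $\pi:M\to B$ be a smooth fibration of compact manifolds whose fiber $X$ is closed and of even dimension. Suppose that $S^1$ acts fiberwise and preserves a Spin$^c$ structure on the vertical tangent bundle $TX$, with determinant line bundle $K_X$. Write $D^X\otimes R$ for the fiberwise Dirac operator twisted by $R$.

Embed $M$ equivariantly in a real representation of $S^1$, and let $U$ be its complexification. The nonzero weights of $U$ occur in pairs $\pm v$, so $\det U$ is trivial and $U$ is equivariantly spin. Together with $\pi$ we get an embedding $M\subset B\times U$, whose normal bundle $\nu$ satisfies
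\begin{equation}\label{normal}
TX\oplus\nu=M\times U .
\end{equation}
We enlarge $U$ so that $\nu$ has rank at least $4$. By \eqref{normal}, $\nu$ has an equivariant Spin$^c$ structure with determinant $K_X$, for which the spinor bundles satisfy $S(TX)^*\,\widehat\otimes\,S(\nu)=S(U)$. Its Thom class $\tau_\nu\in K_{S^1}(\nu)$ restricts to $S^+(\nu)-S^-(\nu)$ on $M$. Let $\iota:\nu\to B\times U$ be an invariant tubular neighborhood.

\begin{thm}[Atiyah-Singer \cite{AS}; see \cite{EM} for the equivariant case]\label{index}
For $R\in K_{S^1}(M)$, one has in $K_{S^1}(B\times U)$
\[
\ind(D^X\otimes R)\cdot\tau_U=\iota_*(\tau_\nu\cdot R).
\]
\end{thm}

Other conventions for the grading of spinors change the formulas below by an overall sign, which plays no role.

\subsection{The family rigidity and vanishing theorem}\label{sec2.2}

Let $V$ be an equivariant spin vector bundle of even rank over $M$. Let $W$ be an equivariant complex vector bundle over $M$, and put $K_W=\det W$. Real bundles are complexified before $\Lambda_t$ or $\sym_t$ is applied. Set
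\begin{align*}
R_1(V)&=\bigl(S^+(V)+S^-(V)\bigr)\otimes\bigotimes_{j\geq1}\Lambda_{q^j}(V),&
R_3(V)&=\bigotimes_{j\geq1}\Lambda_{-q^{j-1/2}}(V),\\
R_2(V)&=\bigl(S^+(V)-S^-(V)\bigr)\otimes\bigotimes_{j\geq1}\Lambda_{-q^j}(V),&
R_4(V)&=\bigotimes_{j\geq1}\Lambda_{q^{j-1/2}}(V),
\end{align*}
\[
Q_1(W)=\Lambda_1(\overline W)\otimes\bigotimes_{j\geq1}
\Bigl(\Lambda_{q^j}(W\oplus\overline W)\otimes\Lambda_{-q^{j-1/2}}(W\oplus\overline W)
\otimes\Lambda_{q^{j-1/2}}(W\oplus\overline W)\Bigr).
\]
Fix $N\geq1$. Let $G_y$ be the group of $N$-th roots of unity, and write $y$ for its standard character. This group acts trivially on all spaces, by $y$ on $W$, and by $y^{-1}$ on $\overline W$. We abbreviate
\[
\K(Z)=K_{G_y\times S^1}(Z)=K_{S^1}(Z)\otimes\Z[y]/(y^N-1).
\]

A subscript $S^1$ marks a characteristic class in Borel equivariant cohomology, and $u=c_1(z)_{S^1}$. We assume throughout that
\begin{equation}\label{standing}
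w_2(W)_{S^1}=w_2(TX)_{S^1},\qquad c_1(W)\equiv0\pmod N .
\end{equation}
The first condition provides an equivariant square root of $K_W\otimes K_X^{-1}$, and makes $V+3W-TX$ equivariantly spin. Recall that the integral class $\frac12p_1$ of a spin bundle is additive and independent of the spin structure. Fix $i\in\{1,2,3,4\}$, and put
\[
I=\ind\Bigl(D^X\otimes(K_W\otimes K_X^{-1})^{1/2}\otimes\bigotimes_{j\geq1}\sym_{q^j}(TX)\otimes R_i(V)\otimes Q_1(W)\Bigr).
\]
Thus $I=\sum_{m,h} I_{m,h}\,q^mz^h\in\K(B)[[q^{1/2}]]$, with $I_{m,h}\in K_{G_y}(B)$.

\begin{thm}[Yu-Liu {\cite[Theorem 2.2]{YL}}]\label{main}
Suppose that \eqref{standing} holds and that $\frac12p_1(V+3W-TX)_{S^1}=e\,u^2$ in $H^4_{S^1}(M,\Z)$ for an integer $e$.
\begin{enumerate}[{\rm (i)}]
\item When $e=0$, the index $I$ is rigid, that is, $I_{m,h}=0$ for all $m$ and all $h\neq0$.
\item When $e<0$, one has $I=0$.
\end{enumerate}
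\end{thm}

The Witten type operators of \cite{CHZ} are the case $N=1$, $V=0$, $W=K_X$. We prove the following more precise statement, in which $e$ may have either sign.

\begin{thm}\label{general}
Suppose that \eqref{standing} holds and that, for an integer $e$,
\begin{enumerate}[{\rm (a)}]
\item $\frac12p_1(V+3W-TX)=0$ in the ordinary cohomology group $H^4(M,\Z)$;
\item $\frac12p_1(V+3W-TX)_{S^1}$ restricts to $e\,u^2$ at each fixed point of $S^1$.
\end{enumerate}
If $I_{m,h}\neq0$, then $m+ph+p^2e\geq0$ for every $p\in\Z$.
\end{thm}

This implies Theorem \ref{main}. Indeed, the hypothesis of that theorem gives (a) and (b) by restriction. If $e<0$, or if $e=0$ and $h\neq0$, then $m+ph+p^2e<0$ for a suitable $p$.

\subsection{Two intermediate results}\label{sec2.3}

Since the index is additive, we may assume that $M$ and $B$ are connected. Twisting by $(K_W\otimes K_X^{-1})^{1/2}$ amounts to using a Spin$^c$ structure on $TX$ with determinant $K_W$. We use this structure from now on, so that $\nu$ also has determinant $K_W$. Put
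\begin{equation}\label{thom}
\Theta=\tau_\nu\cdot\bigotimes_{j\geq1}\Lambda_{-q^j}(\nu)\otimes R_i(V)\otimes Q_1(W)\ \in\ \K(\nu)[[q^{1/2}]].
\end{equation}
With $v$ running over the weights of $U$, counted with multiplicity, put
\begin{equation}\label{delta}
\Delta=\prod_{v\neq0}(1-z^{-v})\cdot\prod_v\prod_{j\geq1}(1-q^jz^v)(1-q^jz^{-v}),
\qquad e_U=\frac12\sum_vv^2 .
\end{equation}

Let $A$ be an abelian group. We write $A\{q\}$ for the group of series $\sum_{m\in\Q}a_mq^m$, $a_m\in A$, with only finitely many nonzero terms below any given exponent. For $r\in\Q$, define the \emph{$r$-degree} by $\deg_r(q^mz^h)=m+rh$. Let $\Nv_r(A)$ be the group of series $\sum_{m\in\Q,\,h\in\Z}a_{m,h}q^mz^h$, $a_{m,h}\in A$, with only finitely many nonzero terms below any given $r$-degree. It is a module over the ring $\Nv_r(\Z)$, which contains $\Delta$. The \emph{shift}
\[
\sigma_r\Bigl(\sum a_{m,h}q^mz^h\Bigr)=\sum a_{m,h}q^{m+rh}z^h
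\]
is defined on all formal series. It maps $\Nv_r(A)$ isomorphically onto $\Nv_0(A)=A[z^{\pm1}]\{q\}$, and respects the products. Note also that for $v\neq0$, multiplication by $1-z^v$ is injective on $A[z^{\pm1}]$, even if $A$ has torsion.

\begin{thm}\label{extension}
Assume the hypotheses of Theorem \ref{general}, and let $r=a/n$ be in lowest terms, with $n\geq1$. Then $\sigma_r(\Theta|_{\nu^{S^1}})$ is the restriction of a series $\Theta_r\in\K(\nu(n))\{q\}$. If $r$ is an integer, $\Theta_r$ can be chosen with all exponents of $q$ at least $-r^2(e+e_U)$.
\end{thm}

\begin{thm}\label{division}
Let $f$ be a formal series with coefficients in $A$. Suppose that for each $r\in\Q$ we have $f=\Delta g_r$ with $g_r\in\Nv_r(A)$. Then the formal series $g_r$ is independent of $r$.
\end{thm}

\subsection{A proof of Theorem \ref{general}}\label{sec2.4}

Take $A=K_{G_y}(B)$, $U_0=U^{S^1}$ and $f=\Delta I\in\Nv_0(A)$. By \eqref{normal},
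\[
\Lambda_{-q^j}(\nu)=\sym_{q^j}(TX)\prod_v(1-q^jz^v)(1-q^jz^{-v}).
\]
We apply Theorem \ref{index} to \eqref{thom} and restrict to $B\times U_0$. By \eqref{bott}, this gives
\begin{equation}\label{numerator}
\iota_*(\Theta|_{\nu^{S^1}})=f\cdot\tau_{U_0}.
\end{equation}
The circle acts trivially on both spaces in \eqref{numerator}, so $\sigma_r$ commutes there with $\iota_*$ and with multiplication by $\tau_{U_0}$.

Let $r=a/n$ and $\Theta_r$ be as in Theorem \ref{extension}. By Bott periodicity on $B\times U(n)$, we have $\iota_*\Theta_r=f_r\cdot\tau_{U(n)}$ for some $f_r\in\Nv_0(A)$. Restricting to $B\times U_0$ and using \eqref{bott} and \eqref{numerator}, we obtain
\begin{equation}\label{divisible}
\sigma_rf=f_r\prod_{v\neq0,\ n\mid v}(1-z^{-v}).
\end{equation}
Among the factors of $\Delta$ belonging to a weight $v$, exactly one has $r$-degree zero if $v\neq0$ and $n\mid v$, and none has otherwise. The product of all the other factors is invertible in $\Nv_r(\Z)$, by geometric series. Hence $\sigma_r\Delta$ equals the product in \eqref{divisible} times a unit of $\Nv_0(\Z)$. It follows that $f=\Delta g_r$ for some $g_r\in\Nv_r(A)$. We may take $g_0=I$. By Theorem \ref{division}, $I\in\Nv_r(A)$ for every $r$.

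Now let $p\in\Z$. Reindexing the product \eqref{delta} (see \eqref{jacobi} below) gives $\sigma_p\Delta=q^{-p^2e_U}z^{-2pe_U}\Delta$. So in $\Nv_0(A)$,
\[
\Delta\cdot\sigma_pI=q^{p^2e_U}z^{2pe_U}\,\sigma_pf .
\]
By \eqref{divisible} and the last assertion of Theorem \ref{extension}, all exponents of $q$ on the right are at least $-p^2e$. The series $\Delta$ starts with $\prod_{v\neq0}(1-z^{-v})$, which acts injectively on $A[z^{\pm1}]$. Therefore all exponents of $q$ in $\sigma_pI=\sum I_{m,h}q^{m+ph}z^h$ are at least $-p^2e$. This proves Theorem \ref{general}, and with it Theorem \ref{main}.\qed

\begin{rem}
The same proof gives \cite[Theorem 2.1]{LMZ1}. One replaces $3W$ by $W$ and, in \eqref{character} below, $\theta_1\theta_3\theta_4$ by $\theta_2$.
\end{rem}

\begin{rem}\label{counter}
In \cite[Theorem 2.6]{YL}, following \cite[Section 2.1]{LMZ1}, the hypothesis of Theorem \ref{main} is weakened in another way. There one asks, for $1<n\leq\infty$ and with $\Z_\infty=S^1$, that $\frac12p_1(V+3W-TX)_{S^1}-eu^2$ restrict on $M(n)\times B\Z_n$ to the pullback of the nonequivariant class on $M(n)$. This does not imply rigidity in integral $K$-theory.

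Let $B=S^3/\Z_4$, and let $E$ be a line bundle such that $\alpha=c_1(E)$ generates $H^2(B,\Z)=\Z_4$. Let $X=\mathbb P(z\oplus z^{-1})$ with its spin structure, and put $\mathcal H=\mathcal O(1)$ and $\eta=c_1(\mathcal H)_{S^1}$. Then $TX=\mathcal H^2$ and $\eta^2=u^2$. Take $M=B\times X$, $W=0$, $N=1$, and let $V$ be the real bundle underlying $(E\mathcal H)^{\oplus2}\oplus(Ez)^{\oplus2}$. Then
\[
\tfrac12p_1(V-TX)_{S^1}=(\alpha+\eta)^2+(\alpha+u)^2-2\eta^2=2\alpha(\eta+u).
\]
For $n>2$, the set $M(n)$ consists of two copies of $B$, on which $\eta=\pm u$, so the class vanishes. For $n=2$, we have $M(2)=M$ and $\eta$ restricts to $c_1(\mathcal H)+u$, so the class restricts to $2\alpha\,c_1(\mathcal H)$. Thus the condition holds with $e=0$. For $i=1$, the coefficient of $q^0$ in the twisting bundle is
\[
(E\mathcal H+2+E^{-1}\mathcal H^{-1})(Ez+2+E^{-1}z^{-1}).
\]
The Dirac operator of $X$ twisted by $\mathcal H$, $1$, $\mathcal H^{-1}$ has equivariant index $1$, $0$, $-1$ respectively. Hence $I_{0,1}=E^2-1$, whose first Chern class is $2\alpha\neq0$. In this example, condition (a) of Theorem \ref{general} fails by a class of order two.
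\end{rem}

\section{Proofs of Theorems \ref{extension} and \ref{division}}\label{sec3}

Theorem \ref{division} is elementary and is proved in Section \ref{sec3.1}. In Section \ref{sec3.2} we express $\Theta$ by theta functions on a maximal torus. In Section \ref{sec3.3} we reduce the structure group to this torus over $M(n)$ and construct a line bundle there. Section \ref{sec3.4} contains the construction of $\Theta_r$.

\subsection{A proof of Theorem \ref{division}}\label{sec3.1}

By \eqref{delta}, $\Delta$ is a product of factors $1-\mu$, with $\mu$ a monomial. Call $r$ a \emph{wall} if $\deg_r\mu=0$ for one of these monomials. A bounded interval contains only finitely many walls. So it is enough to show that $g_r=g_s$ when $r\neq s$ and the closed interval between them contains no wall except possibly $r$.

Write $\Delta=\Delta'\Delta''$, where $\Delta'$ is the product of the finitely many factors with $\deg_r\mu=0$. For a factor of $\Delta''$, the numbers $\deg_r\mu$ and $\deg_s\mu$ are nonzero and have the same sign. Its inverse is therefore the same series in $\Nv_r(\Z)$ and in $\Nv_s(\Z)$, namely $\sum_{j\geq0}\mu^j$ or $-\sum_{j\geq1}\mu^{-j}$. Both degrees tend to $+\infty$ along the product, so $\Delta''$ also has the same inverse in the two rings. Multiplying $f$ by it gives
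\[
\Delta'g_r=\Delta'g_s .
\]
As $\Delta'$ is homogeneous of $r$-degree zero, it annihilates each $r$-homogeneous part of $g_r-g_s$. Such a part contains only finitely many terms of $g_r$, and so lies in $\Nv_s(A)$. But $\Delta'$ is invertible in $\Nv_s(\Z)$, because $s$ is not a wall. Hence each part vanishes, and $g_r=g_s$.\qed

\subsection{The theta functions}\label{sec3.2}

Let $2d$, $2b$ and $c$ be the ranks of $\nu$, $V$ and $W$. These bundles, with their structures, are associated to an $S^1$-equivariant principal bundle $P\to M$ with group
\[
G=\bigl\{(g_1,g_2,g_3)\in{\rm Spin}^c(2d)\times{\rm Spin}(2b)\times U(c)\ \big|\ \det g_1=\det g_3\bigr\}.
\]
Here $\det g_1$ is the determinant character of ${\rm Spin}^c(2d)$, and a factor of rank zero is the trivial group. The group $G$ is connected. Its commutator subgroup is the product of ${\rm Spin}(2d)$, of $SU(c)$ and, if $b\geq2$, of ${\rm Spin}(2b)$, and so is simply connected. In a simply connected compact Lie group, the centralizer of every element is connected \cite[Theorem 3.4]{Bo}. The same holds in $G$, which is generated by its commutator subgroup and a central torus.

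Let $T\subset G$ be the maximal torus over the standard one in $SO(2d)\times SO(2b)\times U(c)$. The coordinates of the latter give characters $x_s$ of $T$, with $s\in J_\nu\sqcup J_V\sqcup J_W$. For a vector $k=(k_s)$, let $|k|_\nu$, $|k|_V$, $|k|_W$ be the sums of its entries over the three index sets. The lattice $\Gamma={\rm Hom}(S^1,T)$ is
\begin{equation}\label{lattice}
\Gamma=\bigl\{k\in\Z^{d+b+c}\ \big|\ |k|_\nu+|k|_W\text{ and }|k|_V\text{ are even}\bigr\}.
\end{equation}
Let $\kappa_s=3$ for $s\in J_W$, and $\kappa_s=1$ otherwise. For $k,k'\in\Gamma$ put
\[
\langle k,k'\rangle=\sum_s\kappa_sk_sk'_s,\qquad
\phi(k)=\tfrac12\langle k,k\rangle,\qquad
\chi_k=\prod_sx_s^{\kappa_sk_s}.
\]
The character $\chi_k$ corresponds to the linear form $\langle k,\cdot\rangle$ on $\Gamma$. By \eqref{lattice}, the quadratic form $\phi$ takes integer values, so it defines a class in $H^4(BT,\Z)=\sym^2\Gamma^*$. This group is torsion free, and $2\phi$ is $p_1$ of the spin representation of $T$ which defines $\nu+V+3W$. Hence $\phi$ is $\frac12p_1$ of that representation. Moreover, by \eqref{normal},
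\begin{equation}\label{anomaly}
\tfrac12p_1(\nu+V+3W)_{S^1}=\tfrac12p_1(V+3W-TX)_{S^1}+e_Uu^2 .
\end{equation}

We number the theta products in the same way as the bundles $R_i(V)$:
\begin{align*}
\theta_1(x),\ \theta_2(x)&=(x^{1/2}\pm x^{-1/2})\prod_{j\geq1}(1\pm q^jx)(1\pm q^jx^{-1}),\\
\theta_3(x),\ \theta_4(x)&=\prod_{j\geq1}(1\mp q^{j-1/2}x)(1\mp q^{j-1/2}x^{-1}),
\end{align*}
with the upper signs for $\theta_1$ and $\theta_3$. Reindexing gives, for $p\in\Z$,
\begin{equation}\label{jacobi}
\theta_l(q^px)=\epsilon_l^{\,p}\,q^{-p^2/2}x^{-p}\theta_l(x),\qquad
\epsilon_1=\epsilon_4=1,\quad\epsilon_2=\epsilon_3=-1 .
\end{equation}

The series $\Theta$ is associated, through $P$, to a series with coefficients in $K_{G_y\times G}(\mathbb R^{2d})$. Restricted to the origin, the latter has the character
\begin{equation}\label{character}
\vartheta(x)=\prod_{s\in J_\nu}\theta_2(x_s)\prod_{s\in J_V}\theta_i(x_s)
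\prod_{s\in J_W}y^{-1/2}(\theta_1\theta_3\theta_4)(yx_s)
\end{equation}
on $G_y\times T$. Here $y^{-1/2}\theta_1(yx_s)$ starts with $x_s^{1/2}(1+y^{-1}x_s^{-1})$. The factor $x_s^{1/2}$ comes from $\tau_\nu$, since $\nu$ has determinant $K_W$, and the other comes from $\Lambda_1(\overline W)$.

For $k\in\Gamma\otimes\Q$, write $q^kx=(q^{k_s}x_s)_s$. The product form shows that $\vartheta(q^kx)\in R(G_y\times T)\{q\}$. For $k\in\Gamma$, the signs from \eqref{jacobi} multiply to $(-1)^{|k|_\nu+|k|_W}\epsilon_i^{|k|_V}$, which is $1$ by \eqref{lattice}. Thus
\begin{equation}\label{period}
\vartheta(q^kx)=y^{-3|k|_W}q^{-\phi(k)}\chi_k^{-1}\,\vartheta(x),\qquad k\in\Gamma .
\end{equation}

\subsection{The flag bundles over $M(n)$}\label{sec3.3}

Let $C$ be a connected component of $M(n)$, and let $\zeta=e^{2\pi\sqrt{-1}/n}$. For $\omega\in P|_C$, write $\zeta\omega=\omega\gamma(\omega)$ with $\gamma(\omega)\in G$. The solutions of $\gamma^n=1$ in $G$ form finitely many compact conjugacy classes, and $P|_C$ is connected. So all the $\gamma(\omega)$ are conjugate to one element $\gamma\in T$. Let $H\supset T$ be its centralizer, which is connected. Then
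\[
P'=\{\omega\in P|_C\mid\zeta\omega=\omega\gamma\}
\]
is an $S^1$-equivariant principal $H$-bundle over $C$. Put $C'=P'/T$, with projection $\rho:C'\to C$. The manifold $C'$ is compact and connected, $\Z_n$ acts trivially on it, and $P'\to C'$ is an equivariant reduction of $\rho^*P$ to $T$. A character $\chi$ of $T$ gives an equivariant line bundle $L_\chi$ over $C'$.

Let $Z$ be the total space of $\nu(n)|_C$, and $Z'$ that of its pullback to $C'$. The splitting principle (\cite[Proposition 3.8]{S}, \cite[Section 4]{At}) states that for a compact connected group acting on a locally compact space, restriction of equivariant $K$-theory to a maximal torus has a natural left inverse. We apply it to $S^1\times H$ acting on $Z\times_CP'$. This gives a left inverse $\rho_!:\K(Z')\to\K(Z)$ of $\rho^*$, compatible with restriction to closed invariant subsets of $Z$.

\begin{lem}\label{descent}
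If $\alpha\in\K(Z^{S^1})$ and $\beta\in\K(Z')$ have the same pullback to $(Z')^{S^1}$, then $\alpha=(\rho_!\beta)|_{Z^{S^1}}$. In particular, $\K(Z^{S^1})\to\K((Z')^{S^1})$ is injective.
\end{lem}

\begin{proof}
Let $Y\subset Z'$ be the inverse image of $Z^{S^1}$. The class $\delta=\beta|_Y-\rho^*\alpha$ vanishes on $Y^{S^1}=(Z')^{S^1}$. It therefore comes from a relatively compact invariant open subset of $Y\setminus Y^{S^1}$. Cover this subset by finitely many invariant open sets, each of which maps equivariantly to an orbit $S^1/\Z_v$. On such a set the line bundle $z^v$ is trivial. By the exact sequences of $K$-theory, the product of the corresponding elements $1-z^v$ annihilates $\delta$. It then annihilates $\rho_!\delta=(\rho_!\beta)|_{Z^{S^1}}-\alpha$. This class lies in $K_{G_y}(Z^{S^1})[z^{\pm1}]$, and so is zero. For the last assertion take $\beta=0$.
\end{proof}

Assume now the hypotheses of Theorem \ref{general}, and suppose that $S^1$ has fixed points in $C'$. Over a component $F$ of $(C')^{S^1}$, the action on $P'$ has the form $t\omega=\omega\,w(t)$ with $w=w_F\in\Gamma$. Fix one component $F_0$, and put $w_0=w_{F_0}$. Every $w_F$ takes the value $\gamma$ at $\zeta$, so
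\[
w=w_0+nk,\qquad k=k_F\in\Gamma .
\]
By \eqref{anomaly} and condition (b), $\phi(w)=\phi(w_0)=e+e_U$. Expanding this equality gives
\begin{equation}\label{weights}
\langle k,w_0\rangle=-n\phi(k),\qquad\langle k,w\rangle=n\phi(k).
\end{equation}

\begin{lem}\label{line}
There is an $S^1$-equivariant line bundle $L$ over $C'$ such that for every component $F$ of $(C')^{S^1}$, with $k=k_F$, one has $L|_F\simeq L_{\chi_k}|_F$ equivariantly. Moreover, $|k|_W\equiv0\pmod N$.
\end{lem}

\begin{proof}
Define a new action on $P'$ by $t*\omega=t\omega\,w_0(t)^{-1}$. It commutes with $T$, covers the given action on $C'$, and is trivial on $\Z_n$. It makes $P'\to C'$ an equivariant principal $T$-bundle for the circle $\bar S=S^1/\Z_n$, which acts over $F$ through the cocharacter $k$. Let $\bar u\in H^2(B\bar S,\Z)$ be the generator which pulls back to $nu$. With any coefficients, we have the exact Gysin sequence
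\[
H^{*-2}_{\bar S}(C')\xrightarrow{\ \bar u\ }H^*_{\bar S}(C')\longrightarrow H^*(C').
\]

Let $\bar\phi\in H^4_{\bar S}(C',\Z)$ be the characteristic class $\phi$ of $P'$ for the new action. Its image in $H^4(C',\Z)$ does not depend on the action, and vanishes by \eqref{anomaly} and condition (a). So $\bar\phi=\bar u\,\xi$ for some $\xi\in H^2_{\bar S}(C',\Z)$. Over $F$, the new equivariant Chern class of $L_\chi$ is $c_1(L_\chi)+\chi(k)\bar u$, where $\chi$ is viewed as a linear form on $\Gamma$. Write $\phi$ as an integral quadratic polynomial in a basis of characters. Its derivative in the direction $k$ is $\chi_k$, and hence
\[
\bar\phi|_F=c_1(L_{\chi_k})\,\bar u+\phi(k)\,\bar u^2\quad\text{in }H^*(F,\Z)[\bar u].
\]
Multiplication by $\bar u$ is injective in this ring, so $\xi|_F=c_1(L_{\chi_k})+\phi(k)\bar u$.

On a compact manifold with a circle action, every integral equivariant class of degree two is the Chern class of an equivariant line bundle \cite{HY,Mu}. Let $L$ correspond to $\xi$, and regard it as $S^1$-equivariant. Over $F$ it has the same underlying line bundle as $L_{\chi_k}$. Its weight there is $n\phi(k)$, which by \eqref{weights} equals the weight $\langle k,w\rangle$ of $L_{\chi_k}$ for the original action. This proves the first assertion.

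Next consider the first Chern class of $\rho^*K_W$ for the new action, reduced modulo $N$. Its image in $H^2(C',\Z/N)$ vanishes by \eqref{standing}. By the Gysin sequence, it equals $\bar u$ times an element of $H^0_{\bar S}(C',\Z/N)=\Z/N$. Restriction to a point of $F$ shows that this element is $|k_F|_W$ modulo $N$. Taking $F=F_0$ shows that it is zero.
\end{proof}

\subsection{A proof of Theorem \ref{extension}}\label{sec3.4}

We construct $\Theta_r$ over each component $C$ of $M(n)$, keeping the notation of Section \ref{sec3.3}. If $S^1$ has no fixed point in $C'$, then $\K(Z^{S^1})=0$ by Lemma \ref{descent}, and we take $\Theta_r=0$ there. So assume that it has one.

For $J\subset J_\nu$, let $\C^J$ be the representation of $T$ with characters $x_s$, $s\in J$, and put $\nu_J=P'\times_T\C^J$. By Bott periodicity, restriction to the origin identifies $K_{G_y\times T}(\C^J)$ with the ideal of $R(G_y\times T)$ generated by $\prod_{s\in J}(1-x_s^{-1})$. An element $\psi$ of this ideal thus defines an associated class $[\psi]\in\K(\nu_J)$. This construction commutes with restriction to a smaller $J$, and satisfies $[\chi\psi]=L_\chi[\psi]$. We apply it to series term by term. By \eqref{character}, the pullback of $\Theta$ to $\nu_{J_\nu}=\rho^*\nu$ is $[\vartheta(x)]$.

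We have $Z'=\nu_J$ for $J=\{s\in J_\nu\mid n\text{ divides }w_{0,s}\}$. For $s\in J$ the number $rw_{0,s}$ is an integer, so $\theta_2(q^{rw_{0,s}}x_s)$ is divisible by $1-x_s^{-1}$, by \eqref{jacobi}. With $L$ as in Lemma \ref{line}, we can therefore define
\[
\beta=L^{-a}\,[\vartheta(q^{rw_0}x)]\in\K(Z')\{q\},\qquad
\Theta_r|_Z=\rho_!\beta\in\K(Z)\{q\}.
\]

Let $F$ be a component of $(C')^{S^1}$, with $w=w_0+nk$. The part of $(Z')^{S^1}$ over $F$ is $\nu_{J'}|_F$, where $J'=\{s\in J_\nu\mid w_s=0\}$. On this space the Thom class has weight zero, and $L_\chi$ has weight $\chi(w)$. Hence the pullback of $\sigma_r(\Theta|_{Z^{S^1}})$ to it is $[\vartheta(q^{rw}x)]$. Since $rw=rw_0+ak$, formula \eqref{period} gives
\[
\vartheta(q^{rw}x)=y^{-3a|k|_W}\,q^{-a^2\phi(k)-ar\langle k,w_0\rangle}\,\chi_k^{-a}\,\vartheta(q^{rw_0}x).
\]
The exponent of $q$ is zero by \eqref{weights}. By Lemma \ref{line}, the power of $y$ equals $1$, and $L_{\chi_k}\simeq L$ over $F$. So $\beta$ and $\sigma_r(\Theta|_{Z^{S^1}})$ have the same pullback to $(Z')^{S^1}$.

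By the injectivity in Lemma \ref{descent}, the formal series $\sigma_r(\Theta|_{Z^{S^1}})$ involves the same monomials $q^mz^h$ as its pullback. It therefore lies in $\K(Z^{S^1})\{q\}$. Lemma \ref{descent}, applied to the coefficient of each power of $q$, now shows that it is the restriction of $\rho_!\beta$.

Finally, if $r$ is an integer, then $rw_0\in\Gamma$. By \eqref{period}, all exponents of $q$ in $\beta$, and hence in $\rho_!\beta$, are at least $-\phi(rw_0)=-r^2(e+e_U)$. This proves Theorem \ref{extension}.\qed

\begin{thebibliography}{99}

\bibitem{An} M. Ando, The sigma orientation for analytic circle-equivariant elliptic cohomology, \emph{Geom. Topol.} 7 (2003), 91--153.

\bibitem{AB} M. Ando and M. Basterra, The Witten genus and equivariant elliptic cohomology, \emph{Math. Z.} 240 (2002), 787--822.

\bibitem{At} M. F. Atiyah, Bott periodicity and the index of elliptic operators, \emph{Quart. J. Math. Oxford} 19 (1968), 113--140.

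\bibitem{AS} M. F. Atiyah and I. M. Singer, The index of elliptic operators IV, \emph{Ann. of Math.} 93 (1971), 119--138.

\bibitem{Bo} A. Borel, Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes, \emph{T\^ohoku Math. J.} 13 (1961), 216--240.

\bibitem{BT} R. Bott and C. Taubes, On the rigidity theorems of Witten, \emph{J. Amer. Math. Soc.} 2 (1989), 137--186.

\bibitem{CHZ} Q. Chen, F. Han and W. Zhang, Generalized Witten genus and vanishing theorems, \emph{J. Differential Geom.} 88 (2011), 1--40.

\bibitem{EM} H. Emerson and R. Meyer, Equivariant embedding theorems and topological index maps, \emph{Adv. Math.} 225 (2010), 2840--2882.

\bibitem{HY} A. Hattori and T. Yoshida, Lifting compact group actions in fiber bundles, \emph{Japan. J. Math.} 2 (1976), 13--25.

\bibitem{L1} K. Liu, On modular invariance and rigidity theorems, \emph{J. Differential Geom.} 41 (1995), 343--396.

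\bibitem{L2} K. Liu, On elliptic genera and theta-functions, \emph{Topology} 35 (1996), 617--640.

\bibitem{LM1} K. Liu and X. Ma, On family rigidity theorems I, \emph{Duke Math. J.} 102 (2000), 451--474.

\bibitem{LM2} K. Liu and X. Ma, On family rigidity theorems II, arXiv:math/9911035.

\bibitem{LMZ1} K. Liu, X. Ma and W. Zhang, Spin$^c$ manifolds and rigidity theorems in $K$-theory, \emph{Asian J. Math.} 4 (2000), 933--959; arXiv:math/0001014.

\bibitem{LMZ2} K. Liu, X. Ma and W. Zhang, Rigidity and vanishing theorems in $K$-theory, \emph{Comm. Anal. Geom.} 11 (2003), 121--180.

\bibitem{Lu} K. Luecke, Completed $K$-theory and equivariant elliptic cohomology, arXiv:1904.00085.

\bibitem{Mu} I. Mundet i Riera, Lifts of smooth group actions to line bundles, \emph{Bull. London Math. Soc.} 33 (2001), 351--361.

\bibitem{R} I. Rosu, Equivariant elliptic cohomology and rigidity, \emph{Amer. J. Math.} 123 (2001), 647--677.

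\bibitem{S} G. Segal, Equivariant $K$-theory, \emph{Publ. Math. IH\'ES} 34 (1968), 129--151.

\bibitem{T} C. H. Taubes, $S^1$ actions and elliptic genera, \emph{Comm. Math. Phys.} 122 (1989), 455--526.

\bibitem{V} M. Vergne, Bouquets revisited and equivariant elliptic cohomology, arXiv:2005.00312.

\bibitem{W} E. Witten, The index of the Dirac operator in loop space, in \emph{Elliptic Curves and Modular Forms in Algebraic Topology}, Lecture Notes in Math. 1326, Springer, 1988, 161--181.

\bibitem{YL} J. Yu and B. Liu, On the Witten rigidity theorem for String$^c$ manifolds, arXiv:1206.5955.

\end{thebibliography}

\end{document}
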